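# Functorial resolution of singularities in at most dim X weighted blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** McQuillan and Abramovich–Temkin–Włodarczyk resolved singularities in characteristic zero by iterating a history-free, functorial weighted blow-up with regular centre. The number of steps of their algorithm is unbounded already for plane curves. We construct such a functor that resolves every reduced quasi-excellent scheme or Deligne–Mumford stack $X$ in at most $\dim X$ steps, and we show that this bound is optimal. The centre is the last non-empty term of $X\supset \operatorname{Sing}X\supset\operatorname{Sing}\operatorname{Sing}X\supset\cdots$, and each step shortens this chain by exactly one.

## 1. Introduction

All schemes are Noetherian, quasi-excellent and of characteristic zero. A *stack* is an algebraic stack with a smooth atlas by such a scheme. Closed subsets carry their reduced structure.

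### 1.1 Previous results

The main theorem of McQuillan [McQ] assigns to every reduced excellent Deligne–Mumford stack $X$ a modification $M(X)\to X$ and an invariant $\operatorname{inv}(X)$. Both depend only on $X$, and they satisfy:

- **(M1)** $M(X)\to X$ is a stack-theoretic weighted blow-up in a regular centre.
- **(M2)** $M(X)=X$ if and only if $X$ is regular.
- **(M3)** $M$ commutes with étale maps $Y\to X$ such that $\operatorname{inv}(Y)=\operatorname{inv}(X)$.
- **(M4)** $\operatorname{inv}(Y)\le\operatorname{inv}(X)$ for every étale map $Y\to X$.
- **(M5)** $\operatorname{inv}(M(X))<\operatorname{inv}(X)$ if $X$ is singular.

For singular $X$, (M1) refers to the strict transform under a weighted blow-up of a regular scheme in which $X$ is embedded formally locally. The invariant is a sequence of rational numbers. Ordinary blow-ups in regular centres admit no such functor [Ko, Claim 3.6.3].

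Abramovich, Temkin and Włodarczyk [ATW] found the same algorithm independently for varieties. Temkin [T25] established it for locally equidimensional reduced excellent stacks, functorially for all regular morphisms, and determined the exact set of values of the invariant. Włodarczyk [W22] and Brais [Br] made each step more efficient. There are also logarithmic versions [ABQTW] and versions preserving the normal crossings locus [AT, W26].

In these works termination comes from descent in an infinite well-ordered set. To my knowledge, no algorithm satisfying (M1)–(M5) was known whose length is bounded in terms of the dimension.

### 1.2 New results

For a reduced stack $X$ put
$$S^0X=X,\qquad S^{j+1}X=\operatorname{Sing}(S^jX),\qquad \delta(X)=\max\{j: S^jX\neq\emptyset\},$$
with $\delta(\emptyset)=0$. Each term is closed and nowhere dense in the preceding one. So $\delta(X)$ is finite, and $S^{\delta(X)}X$ is regular. For a singular scheme or Deligne–Mumford stack,
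$$\delta(X)\le 1+\dim\operatorname{Sing}X\le\dim X .$$

**Theorem A.** *Every singular reduced stack $X$ has a weighted blow-up $M(X)\to X$ with regular centre $S^{\delta(X)}X$, depending only on $X$, with the following properties.*

1. *For all $j$, $S^jM(X)$ is the strict transform of $S^jX$. In particular $\delta(M(X))=\delta(X)-1$.*
2. *If $Y\to X$ is a regular morphism, then $\delta(Y)\le\delta(X)$. The pull-back $Y\times_XM(X)$ is $M(Y)$ if $\delta(Y)=\delta(X)$, and is $Y$ otherwise.*

*Put $M(X)=X$ for regular $X$. Then (M1)–(M5) hold with the integer invariant $\operatorname{inv}=\delta$, and iterating $M$ resolves $X$ in exactly $\delta(X)$ steps. The resolution sequence commutes with all regular morphisms, up to omitting trivial steps. If $X$ is Deligne–Mumford, so is $M(X)$.*

For example, isolated singularities are resolved by one canonical weighted blow-up. A normal $n$-fold with $n\ge1$ needs at most $n-1$.

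Theorem A follows from a statement about arbitrary centres: weights can always be chosen canonically so that the blow-up creates no new singular strata.

**Theorem B.** *Let $X$ be a reduced stack and $Z\subset X$ any reduced closed substack. There is a filtration $F=F(X,Z)$ with $F_1=I_Z$ whose weighted blow-up $X'$ satisfies*
$$S^jX'=\text{the closure of }S^j(X\smallsetminus Z)\text{ in }X'\qquad\text{for all }j\ge0 .$$
*Its formation commutes with all regular morphisms.*

Applying this to a Nagata compactification gives the following. Every variety $U$ in characteristic zero is the complement of a Cartier divisor in a proper Deligne–Mumford stack $\overline U$ in which $S^j\overline U$ is the closure of $S^jU$ for all $j$.

**Theorem C.** *Work over $\mathbb C$.*

1. *Let $V_n=\{x_0\cdots x_n=0\}\subset\mathbb A^{n+1}$. Any resolution of $V_n$ by a sequence of modifications, each an isomorphism outside a regular closed substack, has at least $n=\dim V_n$ steps.*
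2. *For every $g\ge1$ there is a reduced plane curve that cannot be resolved by fewer than $g$ coordinate weighted blow-ups of smooth two-dimensional ambient stacks, starting from $\mathbb A^2$.*

By (1), the bound $\dim X$ is optimal in every dimension, even without functoriality. By (2), the algorithm of [McQ, ATW, T25] has unbounded length in dimension one.

That algorithm can be computed in a minimal local embedding. Our blow-ups are also strict transforms of coordinate weighted blow-ups, with regular centres contained in $\operatorname{Sing}X$, but the embedding is generally not minimal (Lemma 2.1). Part (2) shows that enlarging the ambient space is unavoidable.

The idea of shortening a resolution by re-embedding is due to Teissier; see [GT]. Tevelev [Te] showed that embedded resolutions of projective varieties are induced by toric morphisms after re-embedding. That result gives neither functoriality nor a bounded factorisation with regular centres.

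### 1.3 Input and scope

We use the following case of Temkin's functorial principalization theorem.

**Theorem T** ([T18, Theorem 1.1.11]). *Let $B$ be a reduced scheme and $\mathfrak b$ an ideal such that $B\smallsetminus V(\mathfrak b)$ is regular and dense. There is a finite sequence of blow-ups $P\to B$, with centres over $V(\mathfrak b)$, such that $P$ is regular and $\mathfrak b\mathcal O_P$ is invertible with simple normal crossings (snc) support. The sequence commutes with regular morphisms, up to omitting empty blow-ups.*

So this paper is not a new proof of Hironaka's theorem. We bound the number of blow-ups, not the weights or the cost of computing them.

The use of extended Rees algebras follows [QR, W22]. The passage from local rings to global schemes in §5 adapts the localisation method of Hironaka and Temkin. The main new step is Lemma 4.3.

## 2. Weighted blow-ups and good filtrations

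A *filtration* on $X$ is a decreasing sequence of coherent ideals $(F_n)_{n\in\mathbb Z}$, with $F_n=\mathcal O_X$ for $n\le0$ and $F_aF_b\subset F_{a+b}$, whose Rees algebra
$$R=\bigoplus_{n\in\mathbb Z}F_nt^n\subset\mathcal O_X[t^{\pm1}]$$
is of finite type. Put $s=t^{-1}$. Filtrations are the same as graded $\mathcal O_X[s]$-subalgebras of finite type of $\mathcal O_X[t^{\pm1}]$.

Let $X$ be reduced and $B=\operatorname{Spec}_XR$. The open set $s\ne0$ of $B$ is $X\times\mathbb G_m$. For closed $Y\subset X$ let $B(Y)$ be the closure of $Y\times\mathbb G_m$ in $B$. It is the spectrum of the image of $R$ in $\mathcal O_Y[t^{\pm1}]$.

Suppose $F_1=I_Z$. Then the ideal of $B(Z)$ is
$$R\cap I_Z[t^{\pm1}]=R_{>0}R. \tag{2.1}$$
The *weighted blow-up* of $F$ is
$$X'=[(B\smallsetminus B(Z))/\mathbb G_m].$$
It is the stack-theoretic Proj of $R_{\ge0}$, so $X'\to X$ is proper and relatively Deligne–Mumford [ATW, QR]. The complement of the Cartier divisor $s=0$ in $X'$ is $X\smallsetminus Z$. The strict transform of $Y$ is $[(B(Y)\smallsetminus B(Z))/\mathbb G_m]$. We say that $X'\to X$ has *regular centre* if $Z$ is regular.

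A *coordinate weighted blow-up* of a regular scheme or stack is one given locally by
$$F_n=\big(z^\alpha:\ \textstyle\sum w_i\alpha_i\ge n\big),$$
where the $z_i$ are part of a regular system of parameters and the $w_i$ are positive integers. The next lemma shows that our notion of regular centre gives (M1). By Cohen's theorem it applies to the completion of $X$ at any point.

**Lemma 2.1.** *Let $X$ be a closed subscheme of a regular affine scheme $N$, and let $F$ be a filtration on $X$ with $F_1=I_Z$ and $Z$ regular. Then there is a closed embedding $X\subset N\times\mathbb A^l$ under which $F$ is the restriction of a coordinate weighted filtration with centre exactly $Z$. Hence $X'$ is the strict transform of $X$ under the corresponding coordinate weighted blow-up.*

*Proof.* Let $f_1t^{w_1},\dots,f_lt^{w_l}$, with $w_i>0$, generate $R$ over $\mathcal O_X[s]$. Embed $X$ by $y_i=f_i$. Since $f_i\in I_Z$, the image of $Z$ is $Z\times0$.

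Take the filtration on $N\times\mathbb A^l$ generated by the ideal of $Z\subset N$ in degree $1$ and by $y_i$ in degree $w_i$. It is a coordinate weighted filtration because $Z$ and $N$ are regular. It restricts to $F$ because $F_1=I_Z$. ∎

Fix a reduced scheme $X$ and a closed subset $Z$, and put
$$X_j=S^jX\cup Z .$$
Each $X_j\smallsetminus X_{j+1}$ is regular, and $X_j=Z$ for $j>\delta(X)$. Regular morphisms preserve reducedness and preserve and reflect regularity at points. So the subschemes $S^jX$ and $X_j$ commute with regular base change.

**Definition 2.2.** A filtration $F$ on $X$ is *good* (for $Z$) if:

- **(G1)** $F_1=I_Z$;
- **(G2)** $I_Z^a\subset F_{a+1}$ for some $a\ge1$;
- **(G3)** $B(X_j)\smallsetminus B(X_{j+1})$ is regular for every $j\ge0$.

It is *good at $x$* if its restriction to $\operatorname{Spec}\mathcal O_{X,x}$ is good.

Condition (G2) is auxiliary. It leaves room to extend a good filtration across a closed subset.

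**Lemma 2.3.** *The set of points at which $F$ is good is open, and $F$ is good if and only if it is good at every point. If $g:Y\to X$ is regular, then $g^*F$ is good at $y$ if and only if $F$ is good at $g(y)$.*

*Proof.* Conditions (G1) and (G2) are open. Given (G1), condition (G2) for $a$ implies it for $a+1$, so by quasi-compactness it can be checked pointwise.

The non-regular points of the schemes in (G3) form a constructible subset of $B$. Its image in $X$ is constructible. Condition (G3) holds at $x$ exactly when no generization of $x$ lies in this image, that is, when $x$ is outside its closure.

The last assertion holds because $\operatorname{Spec}\mathcal O_{Y,y}\to\operatorname{Spec}\mathcal O_{X,g(y)}$ is regular and surjective, and the schemes $B(X_j)$ commute with this base change. ∎

## 3. Two lemmas on monomials

Call a submonoid $\Lambda$ of $\mathbb Z^r$ *smooth* if it equals $\mathbb N^a\times\mathbb Z^{r-a}$ in some basis of $\mathbb Z^r$. Let $e_1,\dots,e_r$ be the standard basis and put
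$$\mathcal E=\{0,\pm e_1,\dots,\pm e_r\}.$$

**Lemma 3.1.** *Let $L\in\mathbb Z^r$ have no zero coordinate and have coordinates of both signs. There is a finite non-empty set $\Theta\subset\mathbb Z^r$ such that every $u\in\Theta$ satisfies:*

1. *$u$ is a non-empty sum of vectors $L+\varepsilon$ with $\varepsilon\in\mathcal E$;*
2. *each coordinate of $u$ has the same sign as that of $L$;*
3. *$\Gamma'+\mathbb Zu$ is smooth, where $\Gamma'$ is the monoid generated by $\mathbb N^r$ and $\Theta$.*

The proof is an arithmetic version of the familiar triangulations of a product of two simplices by spanning trees.

*Proof.* Let $I_+$ and $I_-$ index the positive and negative coordinates of $L$, and let $\|\cdot\|$ be the $\ell^1$-norm. Choose $\kappa>1$ with $(\kappa^r-1)\|L\|\le\frac12$. By the prime number theorem there are primes $p_{ij},q_{ij}$, for $i\in I_+$ and $j\in I_-$, **all distinct**, such that
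$$\kappa^{-1}<\frac{p_{ij}L_i}{q_{ij}|L_j|}<\kappa. \tag{3.1}$$
Put $g_{ij}(v)=p_{ij}v_i+q_{ij}v_j$. Let $\sigma\subset\mathbb R^r$ be the cone defined by
$$v_i\ge0\quad(i\in I_+),\qquad g_{ij}(v)\ge0\quad(i\in I_+,\ j\in I_-).$$
It contains the positive orthant and contains no line. Put $\Gamma=\sigma\cap\mathbb Z^r$. For $v\in\sigma$ let $G(v)$ be the bipartite graph on $I_+\sqcup I_-$ whose edges are the pairs $ij$ with $g_{ij}(v)=0$.

*(a) If $u\in\Gamma$ has the signs of $L$, then $\Gamma+\mathbb Zu$ is smooth.*

On each edge of $G(u)$ we have $p_{ij}u_i=q_{ij}|u_j|$. A cycle would therefore give an equality between the products of two disjoint non-empty sets of primes. So $G(u)$ is a forest.

The forms $g_{ij}$ attached to its edges are linearly independent modulo every prime $\ell$. Indeed, the support of a non-trivial relation would be a forest with at least two leaves. At each leaf, $\ell$ would divide the corresponding coefficient $p_{ij}$ or $q_{ij}$. These are two distinct primes, which is impossible.

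So these forms are part of a basis of the dual lattice. All other forms defining $\sigma$ are positive at $u$. Hence
$$\Gamma+\mathbb Zu=\{v\in\mathbb Z^r: g_{ij}(v)\ge0\text{ for all edges }ij\text{ of }G(u)\},$$
which is smooth.

*(b) Extremal rays.*

Call a primitive generator $w$ of an extremal ray of $\sigma$ *special* if it has a negative coordinate. Special vectors exist because $\sigma$ is larger than the orthant. Together with the $e_k$ they generate $\sigma$.

Let $w$ be special. Then $w_i>0$ for all $i\in I_+$. By extremality, the forms attached to the edges of $G(w)$ have a one-dimensional common kernel. Each connected component of $G(w)$ supports a non-zero vector of that kernel: $e_k$ for an isolated vertex $k$, and the restriction of $w$ otherwise. So $G(w)$ is connected.

It follows that $w_k=\lambda_kL_k$ with all $\lambda_k>0$. By (3.1), $\kappa^{-r}\le\lambda_k/\lambda_1\le\kappa^r$. Thus
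$$\|w-\lambda_1L\|\le\lambda_1/2. \tag{3.2}$$

*(c) Construction of $\Theta$.*

Let $\Gamma_0$ be a finite generating set of $\Gamma$ containing $0$. For a large integer $n$ put
$$\Theta=\{nw+\gamma: w\text{ special},\ \gamma\in\Gamma_0\}\subset\Gamma .$$
Property (2) holds for large $n$.

For $u=nw+\gamma$ put $m=\lfloor n\lambda_1\rfloor$. By (3.2),
$$\|u-mL\|\le n\lambda_1/2+\|L\|+\|\gamma\|\le m$$
for large $n$. This gives (1).

The monoid $\Gamma'$ spans the cone $\sigma$, so $c\gamma\in\Gamma'$ for some $c\ge1$. Then
$$-nw=-cu+(c-1)nw+c\gamma\in\Gamma'+\mathbb Zu .$$
Therefore $\Gamma'+\mathbb Zu$ contains $\gamma'=(nw+\gamma')-nw$ for every $\gamma'\in\Gamma_0$. So it equals $\Gamma+\mathbb Zu$, and (3) follows from (a). ∎

**Lemma 3.2.** *Let $D$ be a regular local $\mathbb Q$-algebra. Let $x_1,\dots,x_r\in D$ be such that those different from $1$ form part of a regular system of parameters. If $\Lambda\supset\mathbb N^r$ is smooth, then the subring $D[x^v:v\in\Lambda]$ of the fraction field of $D$ is regular.*

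*Proof.* If $x_k=1$, replace $\Lambda$ by $(\Lambda+\mathbb Ze_k)/\mathbb Ze_k$. This is again smooth, because $\Lambda+\mathbb Ze_k$ is smooth and $e_k$ is a primitive element of its group of units. So we may assume that no $x_k$ equals $1$.

By Cohen's theorem $\widehat D=k[[x,y]]$ for a field $k\supset\mathbb Q$. The map $\mathbb Q[x]\to k[x,y]\to\widehat D$ is regular. Since $\mathbb Q[\Lambda]$ is regular, so is $\widehat D\otimes_{\mathbb Q[x]}\mathbb Q[\Lambda]$. By faithful flatness, $D\otimes_{\mathbb Q[x]}\mathbb Q[\Lambda]$ is regular and $D$ is flat over $\mathbb Q[x]$. Flatness identifies this tensor product with the stated subring. ∎

## 4. Extending a good filtration across a closed point

In this section $X=\operatorname{Spec}\mathcal O$, where $(\mathcal O,\mathfrak m)$ is a reduced local ring. The closed set $Z$ contains the closed point, and $X^\circ$ is the punctured spectrum.

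**Proposition 4.1.** *Every good filtration $F^\circ$ on $X^\circ$ extends to a good filtration on $X$. The extension can be chosen to commute with all regular local homomorphisms $(\mathcal O,\mathfrak m)\to(\mathcal O_1,\mathfrak m_1)$ such that $\mathfrak m\mathcal O_1=\mathfrak m_1$.*

We make all choices canonical by the following rule. Whenever an integer or a tuple of integers with specified properties is needed, we take the first one in an enumeration fixed once and for all. For each $L$ we also fix a set $\Theta$ as in Lemma 3.1, together with the decompositions in part (1) of that lemma.

Put
$$A=\bigoplus_{n\in\mathbb Z}A_n,\qquad A_n=\{f\in\mathcal O: f|_{X^\circ}\in F^\circ_n\}\,t^n,\qquad \mathfrak a=\sqrt{\mathfrak mA}.$$
The ring $A$ need not be Noetherian, but each $A_n$ is a finite $\mathcal O$-module. The ideal $\mathfrak a$ is homogeneous.

Call the Rees algebra $R$ of a filtration on $X$ *admissible* if the filtration extends $F^\circ$, satisfies (G1) and (G2), and
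$$R_{>0}\subset\mathfrak a .$$
Note that any extension of $F^\circ$ has $R\subset A$, and each $A_n/R_n$ is killed by a power of $\mathfrak m$.

**Lemma 4.2.** *For large $d$, the algebra $R=\mathcal O[s,\ I_Zt,\ \mathfrak mA_1,\dots,\mathfrak mA_d]$ is admissible.*

*Proof.* For large $d$ it restricts to the Rees algebra of $F^\circ$.

If $ft^n\in A_n$ with $n>0$, then $f$ vanishes on $Z\cap X^\circ$, so $\mathfrak mf\subset I_Z$. This gives (G1).

By (G2) for $F^\circ$, there is $a$ with $I_Z^at^{a+1}\subset A$. Since $I_Z\subset\mathfrak m$,
$$I_Z^{2a+1}t^{2a+2}\subset\mathfrak mA_{2a+2},\qquad (I_Zt)^{a+1}\subset\mathfrak mA .$$
The first inclusion gives (G2) once $d\ge2a+2$. The second gives $I_Zt\subset\mathfrak a$, and hence $R_{>0}\subset\mathfrak a$. ∎

The next lemma makes one stratum regular without changing the deeper ones.

**Lemma 4.3.** *Let $R$ be admissible and $j\ge0$. There is an admissible $R'\supset R$, with the same image as $R$ in $\mathcal O_{X_{j+1}}[t^{\pm1}]$, such that $B'(X_j)\smallsetminus B'(X_{j+1})$ is regular, where $B'=\operatorname{Spec}R'$.*

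*Proof.* Let $T$ be the closure of $X_j\smallsetminus X_{j+1}$. If $T$ is empty, take $R'=R$. Otherwise put
$$C=\operatorname{im}\big(R\to\mathcal O_T[t^{\pm1}]\big),\qquad \mathfrak p=R\cap I_{X_{j+1}}[t^{\pm1}],\qquad \mathfrak y=\mathfrak pC .$$
The ring $C$ is reduced. Since $X_j=T\cup X_{j+1}$,
$$B(X_j)\smallsetminus B(X_{j+1})=\operatorname{Spec}C\smallsetminus V(\mathfrak y).$$
The part of this scheme over $X^\circ$ is
$$\Omega=\operatorname{Spec}C\smallsetminus V(\mathfrak m\mathfrak y).$$
It is regular because $F^\circ$ is good. It is dense in $\operatorname{Spec}C$ because it contains $(X_j\smallsetminus X_{j+1})\times\mathbb G_m$.

**Step 1: functions with poles over the closed point.** Let $\mathfrak v=R_{>0}R$. By (2.1), $\mathfrak p\subset\mathfrak v$. For $d\ge1$ put
$$K=\sum_{1\le a,b\le d}R\cdot R_a\cdot A_b .$$
This is a finitely generated graded $R$-submodule of $\mathfrak a$.

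If $f\in R_a$ with $a>0$, admissibility gives $f^b\in\mathfrak mA_{ab}$ for some $b\ge1$. Then $f^{b+1}\in\mathfrak mK$ for $d\ge ab$. Since $\mathfrak v$ is finitely generated, we can choose $d,m\ge1$, and then $c\ge0$, such that
$$\mathfrak v^m\subset\mathfrak mK,\qquad \mathfrak m^cK\subset R .$$

Let $\bar K$ be the image of $K$ in $\mathcal O_T[t^{\pm1}]=C[1/s]$, and put $\mathfrak b=\mathfrak m^{c+1}\mathfrak y\bar K$. Then
$$\mathfrak y^m\subset\mathfrak m\bar K,\qquad \mathfrak m^c\mathfrak y^{m+1}\subset\mathfrak b\subset\mathfrak m\mathfrak y. \tag{4.1}$$
So $\mathfrak b$ is a homogeneous ideal of $C$ whose zero set is the complement of $\Omega$.

**Step 2: a resolution with ordered boundary.** Apply Theorem T to $(\operatorname{Spec}C,\mathfrak b)$. Then perform the barycentric subdivision of the resulting snc divisor: for $k$ descending to $2$, blow up the strict transform of the locus where at least $k$ components meet.

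Let $P\to\operatorname{Spec}C$ be the whole sequence, with empty blow-ups omitted, and let $\Delta=P\smallsetminus\Omega$. This is an snc divisor. Give colour $k$ to its components created at stage $k$ of the subdivision, and colour $1$ to the others. Distinct components of the same colour are disjoint.

We work with fractional ideals in the total ring of fractions of $C$. If $M\mathcal O_P=\mathcal O_P(-D)$, write $\operatorname{div}M=D$. Since $\mathfrak b\mathcal O_P$ is invertible, so are its factors $\mathfrak m\mathcal O_P$, $\mathfrak y\mathcal O_P$ and $\bar K\mathcal O_P$. Their divisors are supported on $\Delta$.

Label each irreducible component of $\Delta$ by the tuple consisting of:

- its colour;
- its multiplicities in $\operatorname{div}\mathfrak m$, $\operatorname{div}\mathfrak y$ and $\operatorname{div}\bar K$;
- its multiplicities in the pull-backs of the successive exceptional divisors.

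Let $\Delta_1,\dots,\Delta_r$ be the unions of the components with equal labels, in lexicographic order. Each $\Delta_i$ is regular. Identify $v\in\mathbb Z^r$ with the divisor $\sum v_i\Delta_i$. All the divisors used in the labels belong to $\mathbb Z^r$.

**Step 3: modules with prescribed divisors.** The negative of a suitable positive combination of the pulled-back exceptional divisors is ample on $P$. So we can choose $H\in\mathbb Z^r$ such that $\mathcal O_P(-H-\varepsilon)$ is very ample over $C$ for every $\varepsilon\in\mathcal E$.

The finite $C$-modules
$$E_\varepsilon=H^0\big(P,\mathcal O_P(-H-\varepsilon)\big)$$
agree with $C$ over $\Omega$. We can therefore choose $h\ge0$ such that every $J_\varepsilon=\mathfrak b^hE_\varepsilon$ is contained in $C$.

The ideals $J_\varepsilon$ are homogeneous. Indeed, for $\lambda\in\mathbb Q^\times$ the automorphism $t\mapsto\lambda t$ preserves $\mathfrak mC$, $\mathfrak y$ and $\bar K$. By functoriality it lifts to $P$ and preserves each $\Delta_i$. So it preserves $J_\varepsilon$, and homogeneity follows by a Vandermonde argument.

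Put
$$I_-=\{i:(\operatorname{div}\bar K)_i<0\},\qquad I_+=\{1,\dots,r\}\smallsetminus I_- .$$
If $(\operatorname{div}\mathfrak y)_i=0$, then $(\operatorname{div}\mathfrak m)_i>0$, and the first inclusion of (4.1) forces $i\in I_-$. Hence
$$(\operatorname{div}\mathfrak y)_i>0\quad\text{for all }i\in I_+. \tag{4.2}$$

If $I_-$ is empty, then all of $\Delta$ maps into $V(\mathfrak y)$. In that case $\operatorname{Spec}C\smallsetminus V(\mathfrak y)=\Omega$, and we take $R'=R$. So assume $I_-\ne\emptyset$.

The set $I_+$ is also non-empty. To see this, note that $V(\mathfrak y)$ contains $\{\mathfrak m\}\times\mathbb G_m$, so some component of $\Delta$ is not contained in $s=0$. The module $\bar K\subset C[1/s]$ has no pole along that component.

Choose $N\ge1$ such that
$$L=N\operatorname{div}\bar K+\operatorname{div}\mathfrak y+\operatorname{div}J_0$$
is negative at every index of $I_-$. By (4.2) it is positive at every index of $I_+$.

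Let $\widetilde J_\varepsilon\subset R$ be the preimage of $J_\varepsilon$. The image of $K^N\mathfrak p\widetilde J_\varepsilon$ in $C[1/s]$ is $\bar K^N\mathfrak yJ_\varepsilon$, whose divisor is $L+\varepsilon$.

Take the set $\Theta$ attached to $L$ by Lemma 3.1. For $u=\sum_\nu(L+\varepsilon_\nu)\in\Theta$ put
$$\widetilde M_u=\prod_\nu K^N\mathfrak p\widetilde J_{\varepsilon_\nu},\qquad M_u=\prod_\nu\bar K^N\mathfrak yJ_{\varepsilon_\nu}.$$
Then $\widetilde M_u$ is a finitely generated graded $R$-module with image $M_u$, and
$$\widetilde M_u\subset\mathfrak a\cap I_{X_{j+1}}[t^{\pm1}],\qquad \operatorname{div}M_u=u. \tag{4.3}$$

**Step 4: the new algebra.** Define
$$R'=R[\widetilde M_u:u\in\Theta]\subset A .$$
Since $R\subset R'\subset A$, it extends $F^\circ$ and satisfies (G2). By (4.3),
$$R'\subset R+\big(\mathfrak a\cap I_{X_{j+1}}[t^{\pm1}]\big).$$
This gives (G1) and $R'_{>0}\subset\mathfrak a$, so $R'$ is admissible. It also shows that the image in $\mathcal O_{X_{j+1}}[t^{\pm1}]$ is unchanged.

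The image of $R'$ in $\mathcal O_T[t^{\pm1}]$ is $C'=C[M_u:u\in\Theta]$. The ideal of $B'(X_{j+1})$ in $R'$ is generated by $\mathfrak p$ and the $\widetilde M_u$. So it remains to prove that
$$\operatorname{Spec}C'\smallsetminus V\Big(\mathfrak yC'+\sum_{u\in\Theta}M_uC'\Big) \tag{4.4}$$
is regular.

**Step 5: regularity.** The scheme $\operatorname{Spec}C'$ is reduced and contains $\Omega$ as a dense open subset. Let $Q$ be the reduced closure of $\Omega$ in $P\times_C\operatorname{Spec}C'$. The map $Q\to\operatorname{Spec}C'$ is proper and surjective.

For $p\in P$ let $x_i$ be a local equation of $\Delta_i$, with $x_i=1$ if $p\notin\Delta_i$. By (4.3), $M_u\mathcal O_{P,p}=x^u\mathcal O_{P,p}$. Hence the part of $Q$ over $\operatorname{Spec}\mathcal O_{P,p}$ is
$$\operatorname{Spec}\mathcal O_{P,p}[x^v:v\in\Gamma'], \tag{4.5}$$
with $\Gamma'$ as in Lemma 3.1. We prove three claims.

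*(i) The scheme (4.4) is covered by the open sets $\operatorname{Spec}C'_f$ with $f\in M_u$ and $u\in\Theta$.*

It suffices to consider a point at which $\mathfrak y$ does not vanish. Lift it to a point $q\in Q$ lying over $p\in P$. By (4.2), $p$ lies on no $\Delta_i$ with $i\in I_+$. For any $u\in\Theta$, Lemma 3.1(2) then gives $x^{-u}\in\mathcal O_{P,p}$. So $x^u$ is a unit at $q$, and some element of $M_u$ does not vanish at $q$.

*(ii) For $f\in M_u$, the map $Q_f\to\operatorname{Spec}C'_f$ is an isomorphism.*

We have $M_uC'_f=C'_f$. The module $M_u$ is a product of fractional ideals, one of which is some $E_\varepsilon$. Hence $E_\varepsilon C'_f$ is invertible.

A set of generators of $E_\varepsilon$ therefore defines a morphism from $\operatorname{Spec}C'_f$ to a projective space over $C$. The same generators embed $P$ as a closed subscheme of that projective space. The two maps agree on $\Omega\cap\operatorname{Spec}C'_f$, which is schematically dense in $\operatorname{Spec}C'_f$. So we get a morphism $\operatorname{Spec}C'_f\to P$. Its graph is closed and reduced, with $\Omega\cap\operatorname{Spec}C'_f$ dense in it. Thus the graph is $Q_f$.

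*(iii) For $f\in M_u$, the scheme $Q_f$ is regular.*

Let $q\in Q_f$ lie over $p$. Since $f\in x^u\mathcal O_{P,p}$ is a unit at $q$, so is $x^u$. By (4.5), $\mathcal O_{Q,q}$ is a localisation of
$$\mathcal O_{P,p}[x^v:v\in\Gamma'+\mathbb Zu].$$
This ring is regular by Lemmas 3.1(3) and 3.2.

Together, the three claims show that (4.4) is regular. ∎

*Proof of Proposition 4.1.* Start with the algebra of Lemma 4.2 and apply Lemma 4.3 for $j=\delta(X),\dots,1,0$ in that order. The step with index $j$ does not change the schemes $B(X_i)$ with $i>j$. So the final filtration satisfies (G3) for every index and is good.

Now let $\mathcal O\to\mathcal O_1$ be as in the proposition. It is regular and faithfully flat, and the preimage of $X^\circ$ is the punctured spectrum of $\mathcal O_1$. The number $\delta(X)$ is unchanged, and the subschemes $X_j$ and $T$ pull back to their counterparts.

The module $A_nt^{-n}$ is the kernel of $\mathcal O\to H^0(X^\circ,\mathcal O/F^\circ_n)$, so it commutes with flat base change. So do images, preimages, products and the global sections used in Step 3.

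Each induced map $\operatorname{Spec}(C\otimes_{\mathcal O}\mathcal O_1)\to\operatorname{Spec}C$ is regular and surjective. Thus the blow-up sequence of Step 2 pulls back with no step omitted. Regular morphisms preserve colours and multiplicities, so the ordered list $\Delta_1,\dots,\Delta_r$ pulls back to the corresponding list.

Finally, each condition imposed on $d,m,c,H,h,N$ holds before base change if and only if it holds afterwards. This includes admissibility in Lemma 4.2, since $R_{>0}\subset\mathfrak a$ means that a power of $R_{>0}R$ lies in $\mathfrak mA$. Our rule therefore selects the same integers, and the same $\Theta$, on both sides. Every step of the construction commutes with the base change. ∎

## 5. Proofs of Theorems A and B

**Proposition 5.1.** *Let $X$ be a reduced scheme, let $W\subset Z\subset X$ be closed, and let $F$ be a good filtration on $U=X\smallsetminus W$. There are a closed subset $W^+$, nowhere dense in $W$, and a good extension $F^+$ of $F$ to $X\smallsetminus W^+$. Their formation commutes with all regular morphisms.*

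*Proof.* **Construction.** Let $\eta$ be the generic point of a component of $W$. The punctured spectrum of $\mathcal O_{X,\eta}$ lies in $U$. So Proposition 4.1 gives a good filtration $\Phi_\eta$ on $\mathcal O_{X,\eta}$ extending $F$. Let $d(\eta)\ge1$ be the least integer such that its Rees algebra is generated over $\mathcal O_{X,\eta}[s]$ in degrees at most $d(\eta)$.

Write $\iota:U\to X$ and $i_\eta:\operatorname{Spec}\mathcal O_{X,\eta}\to X$ for the natural maps. Define coherent ideals
$$\mathcal N^\eta_n=\ker\Big(\mathcal O_X\to\iota_*(\mathcal O_U/F_n)\oplus i_{\eta*}(\mathcal O_{X,\eta}/\Phi_{\eta,n})\Big).$$
Since $F$ and $\Phi_\eta$ agree on the punctured spectrum, $\mathcal N_n^\eta$ has the following properties:

$(*)$ it restricts to $F_n$ on $U$, its stalk at $\eta$ is $\Phi_{\eta,n}$, and all associated points of $\mathcal O_X/\mathcal N_n^\eta$ lie in $U\cup\{\eta\}$.

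These properties determine it, since a section of a coherent sheaf vanishes if its germs at the associated points vanish.

Let $G^\eta$ be the filtration on $X$ generated by the $\mathcal N^\eta_nt^n$ with $1\le n\le d(\eta)$. Its stalk at $\eta$ is $\Phi_\eta$. Call a point $x\in W$ *ordinary* if:

- $W$ is regular at $x$, so that $x$ lies on a single component, with generic point $\eta$;
- $G^\eta$ is good at $x$;
- $G^\eta$ agrees with $F$ on $U\cap\operatorname{Spec}\mathcal O_{X,x}$.

These conditions are open on $W$. For the second this is Lemma 2.3. For the third, finite generation shows that the two filtrations differ on a closed subset of $U$, and the condition says that $x$ is outside its closure in $X$.

Every generic point of $W$ is ordinary. So the set $W^+$ of non-ordinary points is closed and nowhere dense in $W$.

An ordinary point $x$ has an open neighbourhood $V_x$ in $X$ such that $G^\eta$ is good on $V_x$, agrees with $F$ on $V_x\cap U$, and $V_x\cap W$ consists of ordinary points of the same component. Neighbourhoods belonging to different components meet only inside $U$. So $F$ and the filtrations $G^\eta|_{V_x}$ glue to a good filtration $F^+$ on $X\smallsetminus W^+$.

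**Functoriality.** Let $g:Y\to X$ be regular, $y\in W_Y=g^{-1}W$, and $x=g(y)$. The construction commutes with localisation, so we may replace $X$ and $Y$ by their local schemes at $x$ and $y$. Then $g$ is faithfully flat.

The scheme $W_Y$ is regular if and only if $W$ is. If neither is, then neither point is ordinary. Otherwise both are integral, with generic points $\xi\in W_Y$ and $\eta=g(\xi)\in W$.

Since the scheme-theoretic preimage of $W$ is reduced, $\mathfrak m_\eta\mathcal O_{Y,\xi}=\mathfrak m_\xi$. By Proposition 4.1, $\Phi_\xi$ is the pull-back of $\Phi_\eta$. In particular $d(\xi)=d(\eta)$.

By flatness, each associated point of $g^*(\mathcal O_X/\mathcal N^\eta_n)$ is an associated point of a fibre over $U\cup\{\eta\}$. The fibre over $\eta$ is the generic fibre of $W_Y\to W$, so it is integral with generic point $\xi$. Thus $g^*\mathcal N^\eta_n$ satisfies $(*)$ on $Y$, and equals $\mathcal N^\xi_n$.

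Hence $G^\xi=g^*G^\eta$. By Lemma 2.3 and faithful flatness, $y$ is ordinary if and only if $x$ is. In that case the two extensions correspond under pull-back. ∎

*Proof of Theorem B.* First let $X$ be a scheme. Start with $W=Z$ and the filtration $F_n=\mathcal O$ on $X\smallsetminus Z$, which is good. Apply Proposition 5.1 repeatedly. The closed set $W$ strictly decreases until it is empty, and then the process is stationary. We obtain a good filtration $F(X,Z)$ that commutes with all regular morphisms.

For a stack $X$, apply this to affine schemes $V$ smooth over $X$. Given two of them, the pull-backs of their filtrations agree on every affine scheme étale over $V_1\times_XV_2$, by functoriality. So the ideals descend to a filtration on $X$. Its functoriality and conditions (G1) and (G3) can be checked on atlases.

Let $X'_j\subset X'$ be the strict transform of $X_j$. It is the closure of $S^j(X\smallsetminus Z)$, and $X'_0=X'$. By (G3),
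$$\operatorname{Sing}X'_j\subset X'_{j+1}.$$
Conversely, $\operatorname{Sing}X'_j$ is closed and contains $S^{j+1}(X\smallsetminus Z)$, so it contains $X'_{j+1}$. By induction, $S^jX'=X'_j$ for all $j$. ∎

*Proof of Theorem A.* Put $\delta=\delta(X)\ge1$ and $Z=S^\delta X$. Let $M(X)$ be the weighted blow-up of $F(X,Z)$. Its centre $Z$ is regular and nowhere dense in $X$, and Lemma 2.1 gives (M1).

By Theorem B, $S^jM(X)$ is the closure of $S^jX\smallsetminus Z$. This set is empty for $j=\delta$ and non-empty for $j=\delta-1$. That proves (1), and with it (M2) and (M5).

Let $g:Y\to X$ be regular. Then $S^jY=g^{-1}S^jX$, so $\delta(Y)\le\delta$. If equality holds, then $g^{-1}Z$ is the centre for $Y$, and Theorem B gives $M(Y)=Y\times_XM(X)$. Otherwise $g^{-1}Z$ is empty and the pull-back is $Y$. That proves (2), and with it (M3) and (M4).

The assertions about the whole sequence follow by iteration. ∎

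## 6. Proof of Theorem C

**(1)** Let $\cdots\to Y_1\to Y_0=V_n$ be such a sequence, where $Y_{i+1}\to Y_i$ is an isomorphism outside the regular closed substack $Z_i$. We claim that, for $i\le n-1$, some open substack of $Y_i$ is isomorphic to a neighbourhood of a closed point of $V_n$ at which exactly $n+1-i$ coordinates vanish. Such a point is singular, so the claim proves (1).

For $i=0$ take the origin. Suppose the claim holds for $i<n-1$, at a point $x$ where exactly $x_0,\dots,x_k$ vanish, with $k=n-i$. For $0\le a\le k$ consider the linear space
$$\Lambda_a=\{x_b=0:\ 0\le b\le k,\ b\ne a\}\subset V_n .$$
These spaces pass through $x$, and their tangent spaces span $\mathbb C^{n+1}$. The tangent spaces of $Z_i$ have dimension at most $n$. So $Z_i$ does not contain the germs at $x$ of all the $\Lambda_a$.

Choose $\Lambda_a$ whose germ is not contained in $Z_i$. A general point of it lies in the given neighbourhood, avoids $Z_i$, and has exactly $k$ vanishing coordinates. A neighbourhood of that point survives in $Y_{i+1}$, which proves the claim.

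**(2)** Let $C_g\subset\mathbb A^2$ be the union of the $2^g$ branches
$$y=c_1x+c_2x^2+\dots+c_gx^g,\qquad c\in\{0,1\}^g .$$
Let $\mathcal Y_m\to\dots\to\mathcal Y_0=\mathbb A^2$ be a sequence of coordinate weighted blow-ups with $m<g$. The coarse spaces $Y_i$ are normal surfaces, projective and birational over $\mathbb A^2$. Each fibre of $Y_{i+1}\to Y_i$ is a point or an irreducible curve.

Starting from $\mathbb A^2$, blow up, $g$ times in succession, all points over the origin that lie on at least two branches. Over the origin, the dual graph of the exceptional curves and the branches is then the full binary tree, with the branches as its leaves.

Further point blow-ups give a smooth surface $\widetilde Y$ dominating every $Y_i$. They change this graph only by subdividing edges and attaching leaves, so it remains a tree.

For a binary word $w$ of length less than $g$, consider the smallest subtree containing all branches whose index begins with $w$. Let $E_w\subset\widetilde Y$ be the union of the exceptional curves in this subtree. It is connected and meets each of those branches. If $w$ has length less than $g-1$, then $E_{w0}$ and $E_{w1}$ lie in $E_w$ and have no common component.

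We claim that for each $i\le m$ there is a word $w$ of length $i$ such that $E_w$ maps to a point of $Y_i$. This is clear for $i=0$. If it holds for $i<m$, then $E_w$ maps into one fibre of $Y_{i+1}\to Y_i$. Since $\widetilde Y\to Y_{i+1}$ is birational and $Y_{i+1}$ is normal, at most one component of $E_w$ is not contracted in $Y_{i+1}$. So one of $E_{w0}$ and $E_{w1}$ is contracted to a point, which proves the claim.

Since $m<g$, at least two distinct branches pass through one point of $Y_m$. They therefore meet in $\mathcal Y_m$, and the strict transform of $C_g$ is singular. ∎
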